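\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\def\F{{\mathbb{F}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\K{{\mathbb{K}}}
\def\E{{\mathbb{E}}}
\def\cO{{\mathcal{O}}}
\def\cR{{\mathcal{R}}}
\def\rank{\textsf{rank}}
\def\size{\textsf{size}}
\def\bsize{\underline{\textsf{size}}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Matrix Rigidity and an Implicit Function Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Valiant \cite{Val77} showed that a generic $N\times N$ matrix needs $(N-r)^2$ changes to reach rank $r$, and asked for explicit matrices that are even mildly rigid. Many natural candidates have since been ruled out, including the matrices $f(x+y)$ for every function $f$ \cite{DE19,DL20}.

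We show that every sufficiently hard polynomial gives a matrix of the largest possible rigidity. Suppose that some explicit univariate polynomials of degree $d$ need arithmetic circuits of border size $d^c$, for some constant $c>0$. Then one can write down, in polynomial time, matrices over a fixed field $\Q(t_1,\ldots,t_k)$ whose rigidity is exactly $(N-r)^2$ for every $r$. The construction in fact avoids every proper variety that is parametrized by a small circuit. We prove that constructions with this property exist if and only if hard polynomials do, which gives a converse to Raz's approach to lower bounds through elusive functions \cite{Raz10}. The main tool is an implicit function lemma for arithmetic circuits, whose cost does not depend on the degree of the variety or on its singularities.
\end{abstract}

\section{Introduction}

Rigidity measures how well the rank of a matrix withstands changes to its entries.

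\begin{define}[Matrix rigidity]
For a matrix $M$ over a field $\F$, let $\cR_M^\F(r)$ be the least number of nonzero entries in a matrix $S$ over $\F$ with $\rank(M-S)\le r$.
\end{define}

The notion is due to Valiant, who proved the following.

\begin{thm}[Valiant \cite{Val77}]\label{thm-val}
Every $N\times N$ matrix $M$ satisfies $\cR_M^\F(r)\le (N-r)^2$, and equality holds for a generic matrix. If $\cR_M^\F(N/\log\log N)\ge N^{1+\eps}$ for a fixed $\eps>0$, then $M$ has no linear circuits of size $O(N)$ and depth $O(\log N)$.
\end{thm}

No explicit matrices are known to satisfy the condition in the second sentence. Alman and Williams \cite{AW17} showed that the Hadamard matrix fails it. Dvir and Edelman \cite{DE19} used the Croot-Lev-Pach lemma to show the same for $f(x+y)$, where $f:\F_q^n\to\F_q$ is arbitrary, and Dvir and Liu \cite{DL20} did so for all abelian groups over $\C$. On the side of lower bounds, the long-standing record $\Omega(\frac{N^2}{r}\log\frac Nr)$ \cite{Fri93,SSS97} was recently raised to $\frac{N^2}{r}2^{\Omega(\sqrt{\log r})}$, assuming a theorem from an OpenAI preprint on the asymptotic spectrum of tensors (see \cite{Tom26} and the references there; we do not use these results). That bound is for Kronecker products of small matrices, which cannot meet Valiant's condition \cite{Alm21}.

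One way to make progress is to let the entries be polynomials. The problem is easy if they may have $N^2$ variables or exponential degree; see \cite{Lok09} for such constructions. With a constant number of variables and polynomial degree, the matrix is explicit in the usual sense, over a fixed field, and the problem is open. Klivans and van Melkebeek \cite{KvM02} constructed rigid matrices over $\F_p[t]$ assuming exponential lower bounds for Boolean circuits \emph{with an NP oracle}. The oracle is there to guess the low rank matrix and the changed entries. It appears for the same reason in the construction of Korten \cite{Kor21}.

We show that for arithmetic circuits no such oracle is needed. An arithmetic circuit is a sequence of gates, each the sum or product of two operands that are variables, constants or earlier gates. It computes a tuple $h$ of polynomials if every entry of $h$ is a gate, a variable or a constant. We write $\size(h)$ for the least number of gates needed. The \emph{border size} $\bsize(h)$ is the least $S$ such that $h$ lies in the Zariski closure of the tuples of size at most $S$. (These have degree at most $2^S$, so the closure is taken in a space of finite dimension.) All fields in our results have characteristic zero. Here is the main theorem.

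\begin{thm}\label{thm-main}
There is an absolute constant $C$ for which the following holds. Let $P\in\Q[z_1,\ldots,z_k]$ have degree at most $d$, and let $y=(y_1,\ldots,y_k)$ be new variables. Define an $N\times N$ matrix over $\Q[y,z]$ by
$$M_{a,b}=\text{the coefficient of }\lambda^{aN+b}\text{ in }P(z+\lambda y),\qquad 0\le a,b<N.$$
If $\bsize(P)>C\,k\,d^4N^{4k+6}$, then over every field $\F\supseteq\Q(y,z)$,
$$\cR_M^\F(r)=(N-r)^2\qquad\text{for all }0\le r\le N.$$
Moreover, every linear circuit for $M$ over $\F$, of any depth, has at least $N^2/2$ gates.
\end{thm}

Here a gate of a linear circuit forms a linear combination of two earlier values. Note that with $a+b$ in place of $aN+b$ the matrix would be Hankel, and so would fail Valiant's condition however hard $P$ is \cite{DL20}.

The hypothesis of Theorem~\ref{thm-main} can be met starting from a much weaker lower bound. A \emph{hard family in constantly many variables} is a sequence of integer polynomials $P_d$, in a fixed number of variables and of degree at most $d$, such that the coefficients of $P_d$ can be listed in time $d^{O(1)}$ and $\bsize(P_d)\ge d^c$ for some $c>0$ and all large $d$. Assumptions of this kind were used for polynomial identity testing in \cite{GKSS22}. A natural candidate is $\prod_{j=1}^d(t+j)$.

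\begin{cor}\label{cor-main}
If there is a hard family in constantly many variables, then there are a constant $k$ and an algorithm that, in time $N^{O(1)}$, lists all the coefficients of an $N\times N$ matrix over $\Q[t_1,\ldots,t_k]$ satisfying the conclusions of Theorem~\ref{thm-main}.
\end{cor}

Thus a lower bound of $d^{0.001}$ for one univariate family would give explicit matrices that are as rigid as generic ones. The proof uses very little about rigidity, and it leads to the following notion.

\begin{define}[Elusive maps]
Let $m\le L$. A variety $X\subseteq\C^m$ is \emph{$L$-parametrized} if it is the Zariski closure of the image of a polynomial map $\Gamma$ with $\size(\Gamma)\le L$. A polynomial map $G:\C^k\to\C^m$ is \emph{$L$-elusive} if its image is not contained in any $L$-parametrized variety other than $\C^m$.
\end{define}

For example, an $O(m^3)$-elusive map eludes every quadratic map $\C^{m-1}\to\C^m$. Raz \cite{Raz10} showed that explicit maps of this kind imply superpolynomial circuit lower bounds, and posed the problem of constructing them (see \cite{GMOW19,Nar26} for later work). Our second theorem shows that, for border size, the two problems are equivalent. A \emph{hard multilinear family} is a sequence of multilinear integer polynomials $f_n$ in $n$ variables whose coefficients can be listed in time $2^{O(n)}$, with $\bsize(f_n)\ge 2^{cn}$ for some $c>0$ and all large $n$.

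\begin{thm}\label{thm-elusive}
Consider algorithms that, given $m\le L$, list in time $L^{O(1)}$ the coefficients of an integer $L$-elusive map $G:\C^k\to\C^m$.
\begin{enumerate}
\item There is such an algorithm with $k=O(1)$ if and only if there is a hard family in constantly many variables.
\item There is such an algorithm with $G$ multilinear and $k=O(\log L)$ if and only if there is a hard multilinear family.
\end{enumerate}
\end{thm}

In both parts the `if' direction is the new one. Theorems~\ref{thm-main} and~\ref{thm-elusive} are unconditional, but they do not solve Valiant's problem: no hard family is known, and the matrices are over a function field. It would be very interesting to obtain matrices over $\Q$ from the same assumption. It is also open whether the results hold in positive characteristic, or with size in place of border size.

\subsection{The implicit function lemma}

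The maps we use are known hitting set generators. One is due to Guo, Kumar, Saptharishi and Solomon \cite{GKSS22}, and the other to Kabanets and Impagliazzo \cite{KI04}, following Nisan and Wigderson \cite{NW94}. Their analysis starts from a small circuit for an \emph{equation} satisfied by the generator. It solves this equation for one coordinate, as in Kaltofen's factoring theorem \cite{Kal89}, and so obtains a small circuit for the hard polynomial. This does not apply to rigidity. The non-rigid matrices satisfy equations of polynomial degree \cite{KV22}, but no equation with small circuits is known.

We work with the parametrization instead. Suppose that $g(x)$ is a point of $X$ depending on some variables $x$, and that its last coordinate is determined, up to finitely many choices, by the others. Lemma~\ref{lem-implicit} says that the Taylor expansion of the last coordinate can then be approximated by a small circuit, given the expansions of the others. If $g=\Gamma(w)$ at a point where the Jacobian is well behaved, this is Newton iteration. The difficulty is that $g(x)$ may be a singular point of $X$ for every $x$, or may lie only in the closure of the image. Newton iteration has been extended to singular solutions, but at a cost polynomial in the multiplicity \cite{Lec02}, which here can be exponential.

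The remedy is to move to a nearby regular point, by a perturbation \emph{that does not depend on $x$}. This idea is due to B\"urgisser \cite{Bur04}, who used it for a single equation to bound the border size of factors. We show that it works for an arbitrary parametrized variety, where no equation is available.

\section{Proof of Theorem~\ref{thm-main}}

We first record some standard properties of border size. Throughout, the constants hidden in $O(\cdot)$ are absolute unless we say otherwise.

\begin{claim}\label{cla-border}
Let $h$ be a tuple of polynomials over a field $\F$ of characteristic zero.
\begin{enumerate}
\item $\bsize(h)$ does not change if $\F$ is extended.
\item If $h'$ is computed from $h$ and the variables by $S$ gates, then $\bsize(h,h')\le\bsize(h)+S$. Substituting a tuple of size $S$ for the variables increases $\bsize(h)$ by at most $S$. Deleting entries of $h$ does not increase it.
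\item If the coefficients of $h$ lie in a $\Q$-algebra $\cO\subseteq\F$ and $\pi$ is a ring homomorphism from $\cO$ to a field, then $\bsize(\pi(h))\le\bsize(h)$.
\end{enumerate}
\end{claim}
\begin{proof}
Up to the values of the constants, there are finitely many circuits of a given size. Each defines a polynomial map, with integer coefficients, from its constants to the coefficients of its outputs. The closure of the union of the images is the zero set of the rational polynomials that vanish identically on all these maps. These equations do not depend on $\F$, which gives 1 and 3. Each operation in 2 is a polynomial map on coefficient vectors that increases the size by at most the stated amount. Polynomial maps are Zariski continuous, so the same holds for border size.
\end{proof}

Let $\K_0\supseteq\C$ be a field and let $\K$ be the algebraic closure of $\K_0(x_1,\ldots,x_n)$. The partial derivatives $\partial/\partial x_i$ extend uniquely to commuting derivations of $\K$. With new variables $\xi=(\xi_1,\ldots,\xi_n)$, the \emph{Taylor map}
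$$\tau(a)=\sum_{\alpha}\frac{\partial^\alpha a}{\alpha!}\,\xi^\alpha$$
is a ring homomorphism $\K\to\K[[\xi]]$ that fixes $\K_0$. If $a$ is a polynomial in $x$ then $\tau(a)=a(x+\xi)$. We write $[u]_b$ for the homogeneous part of degree $b$ of a power series $u$ in $\xi$. In the circuits below the variables are $\xi$, and the elements of $\K$, including the $x_i$, are constants. For a variety $X$ over $\C$, we write $X(\K)$ for the solutions of its equations over $\K$.

\begin{lem}[Implicit function lemma]\label{lem-implicit}
Let $X\subseteq\C^m$ be $L$-parametrized and let $g\in X(\K)$. Suppose that the line through $g$ parallel to the $i$th axis is not contained in $X(\K)$. Let $e\ge1$, and let $h$ be a tuple over $\K[\xi]$ that contains $[\tau(g_j)]_b$ for all $j\ne i$ and $1\le b\le e$. Then
$$\bsize\big(h,[\tau(g_i)]_0,\ldots,[\tau(g_i)]_e\big)\le\bsize(h)+O(e^3L^2).$$
\end{lem}

To prove the lemma we may take $i=m$. Let $\delta=\dim X$. If $\delta=0$ then $g\in\C^m$ and there is nothing to prove. Otherwise, the Jacobian of the parametrization $\Gamma$ has rank $\delta$ at some point. Keep $\delta$ variables whose columns are independent there, and fix the others to their values at that point. The image of the resulting map has dimension $\delta$ and lies in the irreducible variety $X$, so it is dense in $X$. We may therefore assume that $\Gamma$ has exactly $\delta\le m\le L$ variables.

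Let $\E=\bigcup_{q\ge1}\K((\eps^{1/q}))$ be the field of Puiseux series over $\K$, which is algebraically closed. Let $\cO\subset\E$ consist of the series without negative powers of $\eps$, and let $\pi:\cO\to\K$ be the map that sets $\eps=0$. The next claim provides the perturbation. It is essential that $\Lambda$ and $c$ are defined over $\C$.

\begin{claim}\label{cla-arc}
There are a linear map $\Lambda:\C^m\to\C^\delta$ that does not depend on the last coordinate, a vector $c\in\C^\delta$ and a point $w\in\E^\delta$ such that, with $\Phi=\Lambda\circ\Gamma$,
\begin{enumerate}
\item $\Phi(w)=\Lambda g+\eps c$;
\item the Jacobian matrix $D\Phi(w)$ is invertible;
\item $\Gamma(w)\in\cO^m$ and $\pi(\Gamma(w))=g$.
\end{enumerate}
\end{claim}
\begin{proof}
We choose the rows $\Lambda_1,\ldots,\Lambda_\delta$ of $\Lambda$ one at a time, so that every component through $g$ of
$$Y_j=\{p\in X(\K)\,:\,\Lambda_1(p-g)=\cdots=\Lambda_j(p-g)=0\}$$
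has dimension at most $\delta-j$. This holds for $j=0$. The line in Lemma~\ref{lem-implicit} meets $X(\K)$ in finitely many points. So on each component of $Y_j$ through $g$ of positive dimension we can pick a point $p$ off that line, that is, a point for which $p-g$ is nonzero in one of the first $m-1$ coordinates. Since $\C$ is infinite, some complex linear form $\Lambda_{j+1}$ in these coordinates is nonzero on all of the finitely many vectors $p-g$. It lowers the dimension of each of these components. At the end, $g$ is an isolated point of its fiber $Y_\delta$.

By the theorem on the dimension of fibers, $\Lambda$ maps $X$ dominantly to $\C^\delta$. Hence $\Phi$ is dominant, and the polynomial $J=\det D\Phi$ is nonzero. The set $\Gamma(\{J\ne0\})$ is constructible and dense in $X$, so it contains a dense open subset $X^\circ$. As $\dim(X\setminus X^\circ)<\delta$, some nonzero polynomial $Q$ vanishes on $\Lambda(X\setminus X^\circ)$. Therefore
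\begin{equation}\label{eq-good}
p\in X\ \text{ and }\ Q(\Lambda p)\ne0\quad\Longrightarrow\quad p=\Gamma(w)\ \text{ for some $w$ with }J(w)\ne0.
\end{equation}
This statement remains true over every algebraically closed extension of $\C$, and in particular over $\E$. Choose $c\in\C^\delta$ at which the top homogeneous part of $Q$ is nonzero. Then $Q(\Lambda g+\eps c)$ is a nonzero polynomial in $\eps$.

Now consider
$$Y=\{(p,\eta)\in X(\K)\times\K\,:\,\Lambda p=\Lambda g+\eta c\}.$$
This set is cut out by $\delta$ equations in an irreducible variety of dimension $\delta+1$, so all its components have dimension at least one. The point $(g,0)$ is isolated in $Y\cap\{\eta=0\}$. Hence a component of $Y$ through $(g,0)$ is a curve on which $\eta$ is not constant. Parametrize a branch of this curve at $(g,0)$ by power series. After a change of the parameter, $\eta$ is its $q$th power for some $q\ge1$. Renaming the parameter $\eps^{1/q}$, we obtain $p\in X(\E)\cap\cO^m$ with $\pi(p)=g$ and $\Lambda p=\Lambda g+\eps c$. Since $Q(\Lambda p)\ne0$, the point $w$ is given by (\ref{eq-good}).
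\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-implicit}]
Extend the derivations from $\K$ to $\E$ by applying them to each coefficient of a Puiseux series. The formula for $\tau$ then defines a ring homomorphism $\E\to\E[[\xi]]$ that fixes $\C$ and $\eps$. It maps $\cO$ into $\cO[[\xi]]$ and commutes with $\pi$. Applying it to part 1 of Claim~\ref{cla-arc} gives
$$\Phi(\tau(w))=\Lambda\tau(g)+\eps c.$$
Write $\tau(w)=w+w_1+w_2+\cdots$, with $w_b$ homogeneous of degree $b$ in $\xi$. Comparing the parts of degree $b\ge1$, we get
\begin{equation}\label{eq-newton}
D\Phi(w)\,w_b=\Lambda[\tau(g)]_b-\big[\Phi(w+w_1+\cdots+w_{b-1})\big]_b .
\end{equation}
The first term on the right is a linear function of $h$, because $\Lambda$ ignores the last coordinate. The matrix $D\Phi(w)$ is invertible, and its entries are constants in $\E$. So (\ref{eq-newton}) computes $w_1,\ldots,w_e$ in turn from $h$, by a circuit over $\E$.

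To bound its size, represent each series by its homogeneous parts of degree at most $e$. An addition or multiplication of series then costs $O(e^2)$ gates. The map $\Phi$ has size $O(L^2)$, so each use of (\ref{eq-newton}) costs $O(e^2L^2)$ gates. One more evaluation of $\Gamma$ gives the tuple $h'$ of homogeneous parts of degree at most $e$ of
$$\Gamma_m(\tau(w))=\tau(\Gamma_m(w)).$$
By parts 1 and 2 of Claim~\ref{cla-border}, $\bsize(h,h')\le\bsize(h)+O(e^3L^2)$.

The series $\tau(w)$ may involve negative powers of $\eps$, but $h'$ does not: by part 3 of Claim~\ref{cla-arc}, the coefficients of $\tau(\Gamma_m(w))$ lie in $\cO$, and $\pi$ maps this series to $\tau(g_m)$. Also $\pi(h)=h$. Part 3 of Claim~\ref{cla-border} finishes the proof.
\end{proof}

The hypothesis of the lemma is supplied by the usual hybrid argument. From now on we number the coordinates from $0$ to $m-1$.

\begin{claim}\label{cla-hybrid}
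Let $G=(G_0,\ldots,G_{m-1})$ be a polynomial map whose image lies in a variety $X\subsetneq\C^m$, and let $t_0,\ldots,t_{m-1}$ be new variables. There is an index $i$ such that, over any field containing $\C$ and all these variables, the point
$$g=(G_0,\ldots,G_i,t_{i+1},\ldots,t_{m-1})$$
lies in $X$ and the line through $g$ parallel to the $i$th axis does not.
\end{claim}
\begin{proof}
The point $(G_0,\ldots,G_{m-1})$ satisfies the equations of $X$, and $(t_0,\ldots,t_{m-1})$ does not. Take the least $i$ for which $g$ satisfies them. Then $(G_0,\ldots,G_{i-1},t_i,\ldots,t_{m-1})$ is a point of the line that is not in $X$.
\end{proof}

We can now analyze the generator of \cite{GKSS22}. The induction on the degree is theirs, with Lemma~\ref{lem-implicit} taking the place of a circuit for an equation of $X$.

\begin{lem}\label{lem-deriv}
Let $P\in\C[z_1,\ldots,z_k]$ have degree at most $d$, and let $m\le L$. For $0\le j<m$ let $G_j(y,z)$ be the coefficient of $\lambda^j$ in $P(z+\lambda y)$. If $G:\C^{2k}\to\C^m$ is not $L$-elusive, then
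$$\bsize(P)=O(k\,d^4L^2m^{2k}).$$
\end{lem}
\begin{proof}
Let $X\ne\C^m$ be an $L$-parametrized variety containing the image of $G$, and let $i$ be given by Claim~\ref{cla-hybrid}. Put $B=m^k$, which bounds the number of multi-indices $\alpha$ with $|\alpha|\le i$. Let $R\le B$ be the number of those with $|\alpha|=i$. Take $R$ independent copies $y^{(1)},\ldots,y^{(R)}$ of the variables $y$. Distinct monomials are linearly independent, so the $R\times R$ matrix $\big((y^{(\rho)})^\alpha/\alpha!\big)_{\rho,\,|\alpha|=i}$ is invertible.

Let $\K_0$ be generated over $\C$ by these copies and the variables $t_j$, and rename $z$ as $x$. For every $\rho$, the point
$$\big(G_0(y^{(\rho)},x),\ldots,G_i(y^{(\rho)},x),t_{i+1},\ldots,t_{m-1}\big)$$
satisfies the hypothesis of Lemma~\ref{lem-implicit}. Write $P_a=[P(x+\xi)]_a$. With derivatives taken in $\xi$, Taylor's formula gives
\begin{equation}\label{eq-parts}
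\big[\tau(G_j(y^{(\rho)},x))\big]_b=\sum_{|\alpha|=j}\frac{(y^{(\rho)})^\alpha}{\alpha!}\,\partial^\alpha P_{b+j}.
\end{equation}

Let $h_a$ be the tuple of all $\partial^\alpha P_b$ with $b\le a$ and $|\alpha|\le i$. The tuple $h_i$ has at most $mB$ entries, each a combination of the same $B$ or fewer monomials. So $\size(h_i)=O(mB^2)$. For $i<a\le d$ we pass from $h_{a-1}$ to $h_a$ in three steps. Put $e=a-i$.

First, fix $\rho$. For $j<i$ and $b\le e$ we have $b+j\le a-1$, so (\ref{eq-parts}) is a linear combination of entries of $h_{a-1}$. Forming all these combinations costs $O(mdB)$ gates. The coordinates $t_j$ have constant Taylor series. Hence Lemma~\ref{lem-implicit} adjoins the polynomial (\ref{eq-parts}) with $j=i$ and $b=e$, at a further cost of $O(d^3L^2)$ in border size. We do this for each of the $R$ values of $\rho$.

Second, we invert the $R\times R$ matrix above to obtain $\partial^\alpha P_a$ for all $|\alpha|=i$. This costs $O(B^2)$ gates.

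Third, we obtain the derivatives of lower order, down to $P_a$ itself, from Euler's identity
$$(a-|\alpha|)\,\partial^\alpha P_a=\sum_{l=1}^k\xi_l\,\partial_l\partial^\alpha P_a .$$
This costs $O(kB)$ gates.

By Claim~\ref{cla-border} these costs add up, so $\bsize(h_a)\le\bsize(h_{a-1})+O(kd^3L^2B^2)$. After at most $d$ rounds we have all the $P_a$. Their sum is $P(x+\xi)$, and substituting $\xi-x$ for $\xi$ gives $P(\xi)$. This bounds $\bsize(P)$ over $\K$, and hence over $\C$ by part 1 of Claim~\ref{cla-border}.
\end{proof}

The main theorem follows by counting dimensions.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The entries of $M$ are the coordinates of the map $G$ in Lemma~\ref{lem-deriv}, with $m=N^2$. Let $L=C'N^3$ for a large enough absolute constant $C'$. If $C$ is large enough in terms of $C'$, the lemma shows that $G$ is $L$-elusive.

Suppose that $\cR_M^\F(r)<(N-r)^2$. Then $M=UV+S$ over $\F$, where $U$ is $N\times r$, $V$ is $r\times N$, and $S$ is supported on a set $\Sigma$ of fewer than $(N-r)^2$ positions. Let $\Gamma$ be the polynomial map that sends the entries of $U$, of $V$, and of $S$ in $\Sigma$, to $UV+S$. It has size at most $L$. The matrices of rank at most $r$ form a variety of dimension $2Nr-r^2$, so the closure $X$ of the image of $\Gamma$ over $\C$ has dimension at most
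$$2Nr-r^2+|\Sigma|<N^2.$$
The variety $X$ is defined by the rational polynomials that vanish identically on $\Gamma$. Each of them vanishes at $M$, as an identity in $\Q[y,z]$. So the image of $G$ lies in $X$, a contradiction. The matching upper bound on $\cR_M^\F(r)$ is in Theorem~\ref{thm-val}.

Finally, fix the graph of a linear circuit with $s<N^2/2$ gates. The map from its $2s<N^2$ coefficients to the matrix it computes has size $O(sN)\le L$, and its image is not dense. The same argument shows that no choice of coefficients in $\F$ gives $M$.
\end{proof}

\section{Proofs of Theorem~\ref{thm-elusive} and Corollary~\ref{cor-main}}

For multilinear polynomials we use the generator of \cite{NW94,KI04}.

\begin{lem}\label{lem-nw}
Let $f$ be a multilinear polynomial in $n$ variables, and let $m\le L$. Let $S_0,\ldots,S_{m-1}\subseteq[k]$ be sets of size $n$ whose pairwise intersections have size at most $\log_2L$. Define $G:\C^k\to\C^m$ by $G_j(z)=f(z|_{S_j})$. If $G$ is not $L$-elusive, then $\bsize(f)=O(n^3L^2)$.
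\end{lem}
\begin{proof}
Take $i$ and $g$ from Claim~\ref{cla-hybrid}. Let $x=z|_{S_i}$, and let $\K_0$ be generated over $\C$ by all the other variables. For $j\ne i$, the coordinate $g_j$ is a multilinear polynomial over $\K_0$ in at most $\log_2L$ of the variables $x$. So $\tau(g_j)$ has at most $L$ monomials, and its homogeneous parts can be computed with $O(L)$ gates. Lemma~\ref{lem-implicit} with $e=n$ now shows that the homogeneous parts of $\tau(g_i)=f(x+\xi)$ have border size $O(mL+n^3L^2)$. Add them up and substitute $\xi-x$ for $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-elusive}]
We start with the two `if' directions.

Let $(P_d)$ be a hard family in $k_0$ variables, with exponent $c$. Put $\kappa=\lceil6/c\rceil$ and $k=k_0\kappa$. For an integer $b\ge2$, write the exponents in $P_{b^\kappa-1}$ in base $b$, and use a separate variable for each digit. This gives a polynomial $P$ in $k$ variables, of degree at most $kb$. Substituting $t,t^b,\ldots,t^{b^{\kappa-1}}$ for the $\kappa$ variables that replaced a variable $t$ recovers $P_{b^\kappa-1}$, and these substitutions have total size $O(k\log b)$. Hence, for large $b$,
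$$\bsize(P)\ge(b^\kappa-1)^c-O(k\log b)\ge b^5.$$
Take $b=C''L^{2k+2}$, where $C''$ is a large constant depending on the family. Then $b^5$ exceeds the bound $O(k(kb)^4L^2m^{2k})$ of Lemma~\ref{lem-deriv}. So the map $G$ in that lemma is $L$-elusive. It has $2k=O(1)$ variables and integer coefficients, which can be listed in time $L^{O(1)}$.

Next, let $(f_n)$ be a hard multilinear family. We can choose $n=O(\log L)$ so that $2^{cn}$ exceeds the bound of Lemma~\ref{lem-nw}. For such $n$, Nisan and Wigderson \cite{NW94} construct, in time $L^{O(1)}$, a family of $L$ sets of size $n$ in a universe of size $O(\log L)$, with pairwise intersections of size at most $\log_2L$. Applying Lemma~\ref{lem-nw} to $m$ of these sets gives the required map.

The `only if' directions are a standard argument in the spirit of \cite{Raz10}. Let $G:\C^k\to\C^m$ be $L$-elusive, with $L$ a large constant multiple of $m^3$, and put
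$$P(z,t)=\sum_{j=0}^{m-1}G_j(z)\,t^j.$$
Suppose that $\bsize(P)\le S$, where $2S+1<m$. Each univariate circuit with $S$ gates has at most $2S+1$ constants. Consider the map from these constants to the first $m$ coefficients of the output. Computing modulo $t^m$ shows that it has size $O(Sm^2)\le L$, and its image is not dense in $\C^m$. For every $z\in\C^k$ we have $\bsize(P(z,\cdot))\le S$, so $G(z)$ lies in the closure of one of these finitely many images. As $\C^k$ is irreducible, a single closure contains every $G(z)$. This contradicts elusiveness, so $\bsize(P)\ge(m-1)/2$.

In part 1, $P$ has $O(1)$ variables and degree $m^{O(1)}$. Given $d$, taking $m$ to be a small enough power of $d$ gives a hard family. In part 2, take $m=2^\ell$ and replace $t^j$ by the multilinear monomial in $\ell$ new variables given by the binary digits of $j$. Repeated squaring recovers $P$ with $\ell$ gates. So the new polynomial is multilinear in $O(\ell)$ variables and has border size at least $(2^\ell-1)/2-\ell$. Adding unused variables gives a hard multilinear family.
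\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Apply part 1 of Theorem~\ref{thm-elusive} with $m=N^2$ and $L=C'N^3$, and arrange the coordinates of $G$ in a matrix. The proof of Theorem~\ref{thm-main} used only that $G$ is $L$-elusive and has rational coefficients.
\end{proof}

In the same way, a hard multilinear family gives matrices of rigidity $(N-r)^2$ whose entries are multilinear polynomials in $O(\log N)$ variables.

\end{document}
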